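\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{note}{Note}[section]
\newtheorem{example}{Example}[section]
\newcommand{\err}{\mathrm{err}}

\title{Are stable instances easy when a minor is excluded?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilu and Linial solved Max-Cut in polynomial time on instances whose
stability exceeds $\sqrt{\Delta n}$, and conjectured that an absolute
constant suffices. The best general bound known is $O(\sqrt{\log n})$.
We prove the conjecture, with the constant $15$, on every class of
graphs that excludes a fixed minor or, more generally, a fixed odd
minor. On the same classes, stability $1+\epsilon$ suffices in
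quasi-polynomial time, for every $\epsilon>0$. The conjecture for
unrestricted graphs remains open.
\end{abstract}

\section{Introduction}

The weights in an optimization problem are often known only roughly.
An optimal solution then deserves attention mainly when it survives
errors in the weights. Bilu and Linial \cite{BL} asked whether such
solutions are also easier to compute, and took Max-Cut as a test case.

\begin{definition}
A weighted graph is {\em $\gamma$-stable} if it has a cut that stays
the unique maximum cut whenever each weight is multiplied by a factor
of its own from $[1,\gamma]$.
\end{definition}

Their main algorithm handles $n$-vertex graphs of maximum degree
$\Delta$ when $\gamma>\sqrt{\Delta n}$. They conjectured that some
absolute constant $\gamma$ already allows a polynomial time solution.
Bilu, Daniely, Linial and Saks \cite{BDLS} lowered the requirement to
$O(\sqrt n)$. Makarychev, Makarychev and Vijayaraghavan \cite{MMV}
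lowered it to the distortion of $n$-point metrics of negative type in
$\ell_1$, which is $O(\sqrt{\log n})$ by a theorem of Chang, Naor and
Ren \cite{CNR}.

Like the bound $\sqrt{\Delta n}$, our results take the underlying graph
into account and allow arbitrary weights. A very heavy edge behaves
like a contracted one, so we measure the graph by its minors rather
than by its degrees. An {\em odd $K_h$ minor} consists of $h$ disjoint
trees and a $2$-coloring that is proper on each of them, such that
every two trees are joined by a monochromatic edge. Excluding an odd
$K_h$ minor is a much weaker restriction than excluding a $K_h$ minor.
For instance, it permits every bipartite graph.

\begin{theorem}\label{thm:poly}
For every $h$ there is a polynomial time algorithm that finds the
maximum cut of every $15$-stable graph with no odd $K_h$ minor.
\end{theorem}

The degree of the polynomial depends on $h$, but the stability does
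not. With quasi-polynomial time we cover the whole range $\gamma>1$.

\begin{theorem}\label{thm:eps}
Let $0<\epsilon\le1$. The maximum cut of a $(1+\epsilon)$-stable graph
with no $K_h$ minor can be found deterministically in time
\[\exp\big(O(h^2\epsilon^{-2}\log^9 n)\big),\]
times a polynomial in the input length. If only an odd $K_h$ minor is
excluded, the same holds with $h^2$ replaced by some function of $h$.
\end{theorem}

Some stability is needed here. Max-Cut is polynomial when there is no
odd $K_5$ minor \cite{GP,Gue}, but it is NP-hard on graphs with no
$K_6$ minor \cite{Bar}. For graphs with no $K_h$ minor, stability
$O(h\sqrt{\log h})$ is easily seen to suffice: one repeatedly contracts
the heaviest bundle of edges at a vertex of least degree
\cite{Kos,Tho}. That threshold grows with $h$, and the argument fails
for odd minors, since the graph may be dense. For a general excluded
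odd minor we know of no earlier threshold independent of $n$. Stability
$1+\epsilon$ was known to suffice for dense and metric instances of
Max-Cut \cite{BDLS}, and for Independent Set in planar graphs
\cite{AABCD}. We do not improve the bound $O(\sqrt{\log n})$ for
arbitrary graphs.

Section~\ref{sec:comb} proves Theorem~\ref{thm:poly} by merging
vertices until the treewidth is logarithmic. Section~\ref{sec:local}
proves Theorem~\ref{thm:eps} by a local search whose error is
proportional to the distance from the optimum.
Section~\ref{sec:limits} discusses what stands in the way of dropping
the excluded minor.

\section{Preliminaries}

\subsection{Notation}

The input is a connected graph $G=(V,E)$ with $n\ge2$ vertices, $m$
edges and positive integer weights $w_e$. (A stable graph is always
connected.) A cut is a vector $z\in\{\pm1\}^V$, and $u(z)$ is the
weight of the edges it leaves uncut. For $A\subseteq V$, the set of
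edges with exactly one end in $A$ is $\partial A$, and $N(A)$ is the
set of their ends outside $A$. For a sign vector $a$ we write
$\partial a$ for the set of edges whose ends get different signs. An
edge {\em meets} $A$ if it has at least one end in $A$. Brackets
$[\cdot]$ denote indicators.

\subsection{Basic properties}

Let $G$ be $\gamma$-stable. We fix a maximum cut $x$ and let $U$ be the
set of its uncut edges. Multiply the weights in $U$ by $\gamma$, and
compare $x$ with the cut obtained by flipping a set $A$. This gives the
criterion of \cite{BL}:
\begin{equation}\label{eq:thin}
w(U\cap\partial A)<\frac{w(\partial A)}{\gamma+1}
\qquad\text{for all }\emptyset\ne A\subsetneq V .
\end{equation}

\begin{fact}\label{fact:unique}
Let $Y,S$ be disjoint, with $N(Y)\subseteq S\neq\emptyset$. Among the
assignments to $Y\cup S$ that agree with $x$ on $S$, only the
restriction of $x$ minimizes the uncut weight in $G[Y\cup S]$.
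\end{fact}

Indeed, another minimizer, completed by $x$, would be a maximum cut
different from $\pm x$. The next fact needs no stability.

\begin{fact}\label{fact:bip}
On a bipartite graph, $u(z)+\sum_vf_v(z_v)$ can be minimized in
polynomial time, for arbitrary functions $f_v$.
\end{fact}

Negating the variables on one side turns this into a minimum $s$--$t$
cut problem.

\subsection{Graphs with an excluded odd minor}

The {\em torso} of a bag $B$ in a tree decomposition is obtained from
$G[B]$ by turning the intersection of $B$ with each adjacent bag into a
clique. A graph is {\em $k$-nearly embedded} if it is a union
$H_0\cup H_1\cup\dots\cup H_s$, $s\le k$, of the following kind. The
graph $H_0$ is drawn on a surface of Euler genus at most $k$. The
{\em vortices} $H_1,\dots,H_s$ are disjoint and are assigned disjoint
closed discs of the surface. The disc of $H_i$ meets the drawing
exactly in the common vertices $v_1,\dots,v_\ell$ of $H_i$ and $H_0$,
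which lie on its boundary in this order. Finally, $H_i$ has a path
decomposition $W_1,\dots,W_\ell$ with $v_j\in W_j$ and $|W_j|\le k$.

We use the following extension of the Robertson--Seymour structure
theorem \cite{RS}.

\begin{theorem}[Demaine, Hajiaghayi and Kawarabayashi \cite{DHK}]
\label{thm:struct}
For every $h$ there are a number $k$ and a polynomial time algorithm
as follows. Given a graph $G$ with no odd $K_h$ minor, it finds a tree
decomposition in which adjacent bags share at most $k$ vertices. For
each bag $B$ it also finds a set $R\subseteq B$ of at most $k$
{\em apices}, such that one of the following holds.
\begin{enumerate}
\item[(a)] $G[B\setminus R]$ is bipartite, and each adjacent bag
contains at most one vertex of $B\setminus R$.
\item[(b)] The torso of $B$ with $R$ deleted is $k$-nearly embedded,
and the algorithm provides the near-embedding.
\end{enumerate}
\end{theorem}

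A torso of type (b) has no $K_{h'}$ minor, for some $h'$ that depends
only on $k$; see \cite{JW}.

\section{A combinatorial approach}\label{sec:comb}

As in \cite{BL,BDLS}, we use stability to learn the product $x_vx_s$
for a pair of vertices, and from then on treat the two as one variable.
We say that $v$ is {\em tied} to $s$. The obstacle is that the pieces
attached to a surface in Theorem~\ref{thm:struct} can have arbitrarily
large degrees. We first show how to remove such a piece altogether.

\subsection{Short lists}

\begin{lemma}\label{lem:list}
Let $G$ be $\gamma$-stable, and let $Y,S$ be disjoint, with
$N(Y)\subseteq S\ne\emptyset$. Suppose we are given a list of at most
$\gamma+1$ assignments to $Y\cup S$, one of which agrees with $x$. Then
in polynomial time we can tie every vertex of $Y$ to a vertex of $S$.
\end{lemma}

\begin{proof}
Let $A$ be the set of $v\in Y$ for which there is no $s\in S$ such that
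$z_vz_s$ is the same for all $z$ on the list. If $A$ is empty we are
done.

Otherwise consider an edge $vv'\in\partial A$, with $v\in A$. Since
$v'\in(Y\setminus A)\cup S$, the product $z_{v'}z_s$ is constant on the
list for some $s\in S$. If every member of the list cut $vv'$, then
$z_vz_s$ would be constant too. So each edge of $\partial A$ is uncut
in some member, and some member leaves uncut at least a $1/(\gamma+1)$
fraction of $w(\partial A)$. By \eqref{eq:thin} that member is not $x$.
We delete it and repeat.
\end{proof}

This procedure halts on any list, because $A$ is empty once a single
member is left.

\subsection{An efficient algorithm for $15$-stable instances}

Root the decomposition of Theorem~\ref{thm:struct}, whose bags we may
assume nonempty. For a node $t$, let $B_t$ be its bag, $R_t$ its
apices, and $V_t$ the union of the bags in its subtree. Let $S_t$ be
the intersection of $B_t$ with the parent bag. At the root, let $S_t$
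be a single vertex of the bag. Put $Y_t=V_t\setminus S_t$. Then
$N(Y_t)\subseteq S_t$, and $S_t\ne\emptyset$ because $G$ is connected.

Going up the tree, we compute for each $\sigma\in\{\pm1\}^{S_t}$ an
extension $T_t(\sigma)$ to $V_t$. The table $T_t$ is {\em correct} if
$T_t(x|_{S_t})=x|_{V_t}$. We require nothing of its other entries. To
compute $T_t(\sigma)$ we produce one candidate for each assignment
$\rho$ to $R_t$ that is consistent with $\sigma$, and keep a candidate
of least uncut weight in $G[V_t]$.

Suppose the bag has type (b), and let $H$ be its torso with $R_t$
deleted. Choose a maximal family of disjoint copies of $K_5$ on the
non-vortex vertices of $H$. These copies lie in $H_0$. There are at
most $k$ of them, since Euler genus is additive over components. The
{\em seeds} are the vertices of these copies, the vertices of
$S_t\setminus R_t$, and all vortex vertices. A vertex of $H$ is
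{\em protected} if it is a seed or a neighbor of a seed. This set is
fixed now and is not updated later.

Call a child $c$ of $t$ {\em small} if $|S_c\setminus R_t|\le4$. A
clique of $H$ with five or more vertices contains a seed. Hence, if $c$
is not small, then all of $S_c\setminus R_t$ is protected.

The {\em block} $b(v)$ of a vertex $v$ consists of $v$ and everything
tied to it. The values in the block of an apex are {\em known} from
$\rho$. We keep $H$ simple by discarding loops and parallel copies.

\begin{center}
\fbox{\begin{minipage}{4.8in}\small
{\bf Candidate($t,\sigma,\rho$)}\quad (for a bag of type (b))
\begin{enumerate}
\item For each small child $c$, list the at most $16$ entries of $T_c$
that are consistent with $\rho$. Use Lemma~\ref{lem:list} to tie $Y_c$
to $S_c$.
\item While $H$ has an unprotected vertex $v$ of degree at most $7$:
\begin{enumerate}
\item Sort the edges of $\partial b(v)$ into classes by the condition
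under which they are cut. This is either $x_vx_{v'}=\pm1$ for a
neighbor $v'$ of $v$ in $H$, or $x_v=\pm1$ if the other end is known.
\item Accept the condition of a heaviest class. In the first case, tie
$b(v)$ to $v'$ and contract $v$ into $v'$. In the second, declare
$b(v)$ known and delete $v$ from $H$.
\end{enumerate}
\item Consider the assignments to $V_t$ that respect $\sigma$, $\rho$,
the ties and the known values, and that follow $T_c$ for every child
$c$ that is not small. Return one of least uncut weight.
\end{enumerate}
\end{minipage}}
\end{center}

We check that step 2(a) accounts for all edges. Each $S_c$ is a clique
of the torso. So after step 1, an edge of $G$ can join the blocks of
two vertices of $H$ only if they are adjacent in $H$. Contractions and
deletions preserve this. A vertex that is neither known nor in a block
lies outside $V_t$, or in $Y_c$ for a child that is not small. Its
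neighbors in blocks are then apices or protected vertices, and these
never enter the block of an unprotected vertex.

\begin{lemma}\label{lem:tw}
When step 2 ends, $H$ has treewidth $O(k^3\log n)$.
\end{lemma}

\begin{proof}
All edges at an unprotected vertex belong to $H_0$. So step 2 changes
only $H_0$, and $H$ remains $k$-nearly embedded with the same vortices.
Let $D_i$ be the set of vertices of $H_0$ at distance at least $i$, in
$H_0$, from the protected vertices. Every vertex of $D_{i+1}$ has at
least $8$ neighbors, all of them in $D_i$. By Euler's formula $D_i$
spans at most $3|D_i|+3k$ edges. Therefore
\[8|D_{i+1}|\le6|D_i|+6k,\qquad\text{that is,}\qquad
|D_{i+1}|-3k\le\tfrac34\big(|D_i|-3k\big).\]
Hence $|D_i|\le3k$ for some $i=O(\log n)$.

Inside the disc of each vortex, draw the path $v_1\dots v_\ell$ and a
new vertex adjacent to all of it. Let $H^+$ be $H_0$ with these
additions. Consider the new vertices, the at most $6k$ non-vortex seeds,
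and $D_i$. These are at most $10k$ vertices, and all of $H^+$ is within
distance $i+2$ of them. So each component of $H^+$ has diameter
$O(k\log n)$. A graph of Euler genus $g$ and diameter $d$ has treewidth
$O((g+1)d)$ \cite{Epp,DMW}. Thus $H^+$ has a tree decomposition of
width $O(k^2\log n)$.

Now add $W_j$ to every bag that contains $v_j$. For a given vortex
vertex, the indices $j$ with that vertex in $W_j$ form an interval, and
the corresponding $v_j$ form a path in $H^+$. So the bags containing
that vertex form a subtree, and we obtain a tree decomposition of $H$
of the stated width.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Assume that the tables of the children of $t$ are correct. We show that
each candidate can be computed in polynomial time, and that it equals
$x|_{V_t}$ when $\sigma$ and $\rho$ agree with $x$. By
Fact~\ref{fact:unique}, $T_t$ is then correct as well. The better of
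the two entries at the root is the maximum cut.

For a bag of type (a), consider the assignments to $B_t$ that extend
$\sigma$ and $\rho$, completed by the tables of the children. The uncut
weight among the edges meeting $Y_c$ depends on at most one free vertex
of $B_t$. Fact~\ref{fact:bip} therefore finds the best such assignment,
which we take as the candidate. If $\sigma,\rho$ agree with $x$, then
$x|_{V_t}$ is among these assignments, and it is chosen by
Fact~\ref{fact:unique}.

For a bag of type (b), suppose that $\sigma,\rho$ agree with $x$. The
ties of step 1 are true by Lemma~\ref{lem:list}, since $\gamma+1=16$.
In step 2 there are at most $2\cdot7+2=16$ classes, so a heaviest class
carries at least $1/16$ of $w(\partial b(v))$. Its edges are either all
cut or all uncut, and \eqref{eq:thin} rules out the latter. So $x$
satisfies every accepted condition. It is therefore among the
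assignments of step 3, and is chosen there by Fact~\ref{fact:unique}.

It remains to carry out step 3, for any $\sigma$ and $\rho$. Its
objective is a sum of terms, each depending on a clique of the final
graph $H$. An edge between blocks depends on at most two adjacent
vertices. A child that is not small contributes a term on
$S_c\setminus R_t$, a clique of protected vertices. By
Lemma~\ref{lem:tw} the treewidth is $\tau=O(k^3\log n)$. A decomposition
of width $O(\tau)$ can be found in time $2^{O(\tau)}n$ \cite{Bod}, and
dynamic programming over it takes time $n^{O(k^3)}$.
\end{proof}

\section{A local search approach}\label{sec:local}

When $\gamma$ is close to $1$, inequality \eqref{eq:thin} no longer
singles out edges in this way. Following \cite{MMV}, we improve a
current cut $y$ repeatedly. An approximation scheme with additive error
$\delta\,w(E)$ would stall near the optimum. The next statement has an
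error that shrinks with the distance from $y$. It assumes no stability.
Products of vectors are taken coordinatewise.

\begin{proposition}\label{prop:step}
Let $G$ have no $K_h$ minor. Given a cut $y$ and $0<\delta\le1$, one can
find a cut $z$ such that
\[u(z)\le u(z')+\delta\,w(\partial(yz'))\qquad\text{for every cut }z',\]
in time $\exp(O(h^2\delta^{-2}\log^9n))$ times a polynomial in the input
length. If only an odd $K_h$ minor is excluded, the same holds with
$h^2$ replaced by a function of $h$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
By \eqref{eq:thin} with $\gamma=1+\epsilon$, every cut $y$ satisfies
\[u(y)-u(x)=w(\partial(xy))-2w(U\cap\partial(xy))
\ge\tfrac{\epsilon}{3}\,w(\partial(xy)).\]
With $\delta=\epsilon/6$ and $z'=x$, Proposition~\ref{prop:step} gives
$u(z)-u(x)\le\frac12(u(y)-u(x))$. The weights are integers, so we reach
$\pm x$ after $\lfloor\log_2w(E)\rfloor+1$ rounds.
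\end{proof}

We prove the proposition by divide and conquer. A balanced separator
may have far too many edges for us to guess the values at their ends.
We arrange the edges in groups so that one guessed sign per group is
accurate enough, and then find separators that use few groups.

\subsection{A hierarchy of clusters}

A {\em hierarchy} is a rooted tree of vertex sets, called
{\em clusters}, each inducing a connected subgraph. The root is $V$ and
the leaves are the singletons. Every non-singleton cluster is
partitioned by its children, each of which has at most half its size.
So a vertex lies in at most $L=\lfloor\log_2n\rfloor+1$ clusters. Let
$X(e)$ be the smallest cluster containing both ends of the edge $e$.
Given $a\in\{\pm1\}^V$ and a sign $r_X$ for every cluster, the
{\em error} of an edge $e=vv'$ is
\[\err(e)=w_e\big([a_v\ne r_{X(e)}]+[a_{v'}\ne r_{X(e)}]\big).\]

The construction below is an expander hierarchy in the tradition of
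\cite{Rac,PT}. The exchange argument is that of \cite{LPS}.

\begin{lemma}\label{lem:hier}
In polynomial time one can build at most $m$ hierarchies with the
following property. For every $a\in\{\pm1\}^V$, one of them admits signs
$r_X$ with $\sum_e\err(e)\le\beta\,w(\partial a)$, where
$\beta=O(\log^2n)$.
\end{lemma}

\begin{proof}
Assume first that the weights are bounded by a polynomial in $n$. To
split a cluster $X$, we maintain a set $F$ of edges such that every
component of $G[X]-F$ has at most $|X|/2$ vertices. Initially $F$
contains all edges of $G[X]$. Let $d(v)$ be the weight of the edges of
$F$ at $v$. The algorithm of Leighton and Rao \cite{LR} finds a set
$A\subset X$ that minimizes
\[\frac{w(E(A,X\setminus A))}{\min\{d(A),d(X\setminus A)\}}\]
up to a factor $O(\log n)$. We may assume $|A|\le|X|/2$. If the ratio is
below $1/2$, remove from $F$ all edges meeting $A$, and then add
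$E(A,X\setminus A)$. Every new component lies in $A$ or in an old
component. The weight removed is at least $d(A)/2$, which exceeds the
weight added. So the process stops after polynomially many steps. The
final components are the children of $X$.

When the process stops, every $A\subseteq X$ satisfies
\[\min\{d(A),d(X\setminus A)\}\le O(\log n)\,w(E(A,X\setminus A)).\]
Let $r_X$ be the majority sign of $a$ on $X$, weighted by $d$. The edges
with $X(e)=X$ belong to $F$, so their total error is at most
$O(\log n)$ times the weight of $\partial a$ inside $X$. Summing over
the clusters gives $\sum_e\err(e)\le\alpha\,w(\partial a)$, for an
integer $\alpha=O(\log^2n)$ that does not depend on the weights.

For general weights we build one hierarchy for each edge weight
$\lambda$, using
\[w'_e=\min\{\lceil mw_e/\lambda\rceil,\ \alpha m^2+1\}.\]
A constant $a$ has error zero. Otherwise, take $\lambda$ to be the
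largest weight in $\partial a$. Then $w'(\partial a)\le m^2$ and
$w'(\partial a)\le(2m/\lambda)\,w(\partial a)$. By the first bound the
total error with respect to $w'$ is at most $\alpha m^2$, so edges with
$w'_e=\alpha m^2+1$ have no error. All other edges satisfy
$w_e\le(\lambda/m)w'_e$. By the second bound, the total error with
respect to $w$ is at most $2\alpha\,w(\partial a)$.
\end{proof}

\subsection{Separators that use few clusters}

We need a version, with edge costs, of the separator argument of Alon,
Seymour and Thomas \cite{AST} and of Plotkin, Rao and Smith \cite{PRS}.

\begin{lemma}\label{lem:sep}
Let $H$ have no $K_h$ minor. Give its vertices nonnegative masses, and
its edges positive integer costs of total at most $M$, where $M\ge2$.
For $0<\eta\le1$ one can find, in polynomial time, a set $Z$ of
$O(h^2\eta^{-1}\log M)$ vertices and a set $F$ of edges of cost at most
$\eta M$, such that no component of $H-Z-F$ has more than half the total
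mass.
\end{lemma}

\begin{proof}
Call a set {\em heavy} if it has more than half the mass. We maintain a
heavy connected set $C$, an edge set $F$, and disjoint connected sets
$T_1,T_2,\dots$ outside $C$. The $T_i$ are adjacent to each other and to
$C$, and every edge leaving $C$ lies in $F$ or ends in some $T_i$.
Initially $C$ is the heavy component of $H$, and $F$ and the list of
$T_i$ are empty. If there is no heavy component, there is nothing to do.

In one step, pick a vertex $v\in C$, and let $C_j$ be the ball of radius
$j$ about $v$ in $H[C]$. Let $p_j$, $q_j$ and $c_j$ be the costs of the
edges inside $C_j$, inside $C\setminus C_j$, and between the two.
\begin{itemize}
\item If $c_j\le\eta\min\{p_j,q_j\}$ for some $j$ with $C_j\neq C$,
remove the edges between $C_j$ and $C\setminus C_j$ from $H[C]$ and add
them to $F$.
\item Otherwise, note that $p_{j+1}\ge p_j+c_j$ and
$q_{j-1}\ge q_j+c_j$. So for each $j\ge1$ with $C_j\ne C$ we have
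$p_{j+1}>(1+\eta)p_j$ or $q_{j-1}>(1+\eta)q_j$. Both sequences are
monotone, integral and at most $M$. Hence all of $C$ is within distance
$O(\eta^{-1}\log M)$ of $v$. Form a new set $T$ from $v$ and shortest
paths in $H[C]$ to a neighbor of each $T_i$. Add $T$ to the list and
remove it from $H[C]$.
\end{itemize}
If what is left of $H[C]$ has a heavy component, make it the new $C$,
discard the $T_i$ not adjacent to it, and continue. Otherwise stop, and
let $Z$ be the union of the sets on the list.

Each step shrinks $C$. The list always has fewer than $h$ sets, since
they form a clique minor, and each set has $O(h\eta^{-1}\log M)$
vertices. A component of $H-Z-F$ either lies in the last $C$, and then
is not heavy by the stopping rule, or is disjoint from this heavy set.
Finally, charge each addition to $F$ to the edges inside a side that is
abandoned. No edge is charged twice, so $F$ costs at most $\eta M$.
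\end{proof}

Fix a hierarchy and a set $P\subseteq V$ with $|P|\ge2$. A {\em split}
of $P$ is a pair $Z\subseteq V$, $F\subseteq E$ such that every
component of $G-Z-F$ contains at most $|P|/2$ vertices of $P$. Its
{\em size} is $|Z|+|\{X(e):e\in F\}|$. For ordinary minors, the next
lemma is needed only with $B=V$ and $k=1$.

\begin{lemma}\label{lem:split}
Let $B\subseteq V$. Suppose that every component $Y$ of $G-B$ has
$|Y\cap P|\le|P|/2$ and $|N(Y)|\le k$. Suppose also that the graph $G'$,
obtained from $G[B]$ by making each $N(Y)$ a clique, has no $K_h$ minor.
Then for $0<\eta\le1$ one can find, in time polynomial in $n/\eta$, a
list of splits of $P$ of size $O_k(h^2\eta^{-2}\log^2n)$, such that each
edge lies in $F$ for at most an $\eta$ fraction of the list.
\end{lemma}

\begin{proof}
We first show how, given positive integer costs $c$ on $E$ of total
$M=n^{O(1)}$, to find a split of the stated size with
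$c(F)\le\eta M/3$.

Give an edge $vv'$ of $G'$ its own cost, if it is in $G$, plus the cost
of all edges meeting those $Y$ with $v,v'\in N(Y)$. Give $v\in B$ the
mass $[v\in P]+\sum_{Y:\,v\in N(Y)}|Y\cap P|$. The total cost is at most
$k^2M$, and the total mass is at most $k|P|$.

In any contraction of $G'$, we can bring all components down to mass at
most $|P|/2$ by applying Lemma~\ref{lem:sep} to the components that
exceed it. This takes $\lceil\log_22k\rceil$ rounds, each with at most
$2k$ applications. Use the lemma with $\eta$ divided by a suitable
function of $k$. Then we remove edges of total cost at most $\eta M/6$,
and at most $s=O_k(h^2\eta^{-1}\log n)$ vertices.

Call a non-singleton cluster $X$ {\em large} if $X\cap B$ has mass above
$|P|/2$, or if the edges of $G'$ meeting $X\cap B$ cost more than
$\eta M/(6s)$. A vertex lies in at most $L$ clusters, so there are
$O_k(Ls/\eta)$ large clusters. The maximal clusters that are not large
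form a partition $\mathcal Q$ of $V$. If an edge $e$ of $G$ joins
different parts of $\mathcal Q$, then $X(e)$ is large.

Every part is connected in $G$, so its intersection with $B$ is empty or
connected in $G'$. Contract these intersections, and separate the
resulting minor of $G'$ as above. Put the removed edges in a set $F'$.
For each of the at most $s$ removed parts, do the following. If it is a
singleton, put its vertex in $Z$. Otherwise add to $F'$ all edges of
$G'$ that leave it. The latter parts are not large. Hence $F'$ costs at
most $\eta M/3$, and all components of $G'-Z-F'$ have mass at most
$|P|/2$. Every edge of $F'$ joins different parts.

Let $F$ contain the edges of $F'$ that belong to $G$. In addition,
whenever $N(Y)$ contains both ends of an edge of $F'$, let $F$ contain
all edges that meet $Y$ and join different parts. Then
$c(F)\le\eta M/3$, and $(Z,F)$ has the stated size. To see that it is a
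split, take a path of $G-Z-F$ between $v,v'\in B$ whose interior lies in
some $Y$. If $vv'$ were in $F'$, the path would change parts, and so
would use an edge of $F$. Hence the vertices of $B$ in one component of
$G-Z-F$ lie in one component of $G'-Z-F'$. The mass of the latter bounds
the number of vertices of $P$ in the former. A component that misses $B$
lies in a single $Y$.

To get the list, start with unit costs. Repeat
$J=\lceil4\eta^{-1}\log_2n\rceil$ times: find a split as above and
double the costs on its set $F$. The total cost stays below
$n^2e^{\eta J/3}=n^{O(1)}$. So no edge is doubled more than
$2\log_2n+\eta J/(3\ln2)\le\eta J$ times.
\end{proof}

\subsection{The improvement step}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Put $\eta=\delta/(2\beta\log_2n)$. For each hierarchy of
Lemma~\ref{lem:hier} we run the recursion below, and we output the best
cut found. A call receives a set $P$ and functions $f_v$, and tries to
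minimize
\[\Phi(z)=u_P(z)+\sum_{v\in P}f_v(z_v),\qquad z\in\{\pm1\}^P,\]
where $u_P$ is the uncut weight inside $P$. The first call has $P=V$ and
$f=0$. We begin with the case of no $K_h$ minor.

\begin{center}
\fbox{\begin{minipage}{4.8in}\small
{\bf Improve($P,f$)}
\begin{enumerate}
\item If $|P|\le1$, solve exactly.
\item For each split $(Z,F)$ given by Lemma~\ref{lem:split}, each
assignment to $Z\cap P$, and each choice of the signs $r_{X(e)}$,
$e\in F$:
\begin{enumerate}
\item Partition $P\setminus Z$ into sets $P_i$ according to the
components of $G-Z-F$.
\item For each edge $e=vv'$ between different sets $P_i$, replace its
term $w_e[z_v=z_{v'}]$ by
\[w_e\big([y_v=y_{v'}]+[y_vz_v\ne r_{X(e)}]
+[y_{v'}z_{v'}\ne r_{X(e)}]\big).\]
\item Up to a constant, the new objective $\Phi'$ is a sum of objectives
of the same form as $\Phi$, one for each $P_i$. Treat them recursively
and combine the answers.
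\end{enumerate}
\item Return a combined answer with the least value of $\Phi$.
\end{enumerate}
\end{minipage}}
\end{center}

Fix a cut $z'$. Take the hierarchy and the signs that
Lemma~\ref{lem:hier} provides for $a=yz'$, and let $\err(P)$ be the
total error of the edges inside $P$. We claim that every call with
$P\ne\emptyset$ returns a $z$ with
\begin{equation}\label{eq:ind}
\Phi(z)\le\Phi(z'|_P)+2\eta\,\err(P)\log_2|P| .
\end{equation}
For $P=V$ this gives the inequality in the proposition.

We use induction on $|P|$. By averaging, some split on the list has the
property that the edges of $F$ inside $P$ have total error at most
$\eta\,\err(P)$. Consider this split, together with the values of $z'$
on $Z\cap P$ and the chosen signs. In step 2(b), if the last two
indicators vanish, then the new term equals the old one. Otherwise the
new term is at least $w_e$, and at most $2w_e$ times the sum of these
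two indicators. Thus $\Phi\le\Phi'$ everywhere, and
\[\Phi'(z'|_P)\le\Phi(z'|_P)+2\eta\,\err(P).\]
The sets $P_i$ are disjoint and have size at most $|P|/2$. By induction,
the combined answer $z$ satisfies
\[\Phi'(z)\le\Phi'(z'|_P)+2\eta\,\err(P)(\log_2|P|-1).\]
This proves \eqref{eq:ind}.

Since $\eta^{-1}=O(\delta^{-1}\log^3n)$, the splits have size
$O(h^2\delta^{-2}\log^8n)$. Each call therefore makes
$\exp(O(h^2\delta^{-2}\log^8n))$ recursive calls. The depth is
$O(\log n)$, which gives the running time.

Now suppose that only an odd $K_h$ minor is excluded, and take the
decomposition of Theorem~\ref{thm:struct}. In each call, choose a bag
$B$ such that every component $Y$ of $G-B$ has $|Y\cap P|\le|P|/2$.
Every tree decomposition has such a bag, and each $N(Y)$ lies in the
intersection of $B$ with an adjacent bag. If $B$ has type (b), then
Lemma~\ref{lem:split} applies with $h'$ in place of $h$, and we proceed
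as before.

If $B$ has type (a), try all assignments to $R\cap P$. Each $Y$ has at
most one neighbor in $(B\setminus R)\cap P$. Call the recursion on
$Y\cap P$ once for each value of that neighbor, or just once if there is
none. The values of the answers depend on at most one free vertex of
$B$. So Fact~\ref{fact:bip} finds their best combination with an
assignment to $(B\setminus R)\cap P$. This step adds no error to that of
the recursive calls, and \eqref{eq:ind} again follows by induction.
\end{proof}

\section{Relation to known barriers}\label{sec:limits}

Odd clique minors are exactly the structures through which heavy edges
let one instance simulate an arbitrary smaller one.

\begin{example}
If $G$ has an odd $K_h$ minor, then every $\gamma$-stable instance on
$h$ vertices is equivalent to a $\gamma$-stable instance on a subgraph
of $G$.
\end{example}

\begin{proof}
Let $T_1,\dots,T_h$ be the trees and $\chi$ the coloring, with values
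$\pm1$. Put the weight of the pair $ij$ on a monochromatic edge between
$T_i$ and $T_j$. Give every tree edge more than $\gamma$ times the total
weight of the pairs. If $x$ is the maximum cut of the given instance,
assign $x_i\chi(v)$ to $v\in T_i$. This cuts all tree edges, and cuts
the edge of the pair $ij$ exactly when $x_i\ne x_j$. Inequality
\eqref{eq:thin}, which characterizes stability, is inherited by unions
of trees. For any other set it holds because the boundary contains a
tree edge.
\end{proof}

An algorithm is {\em robust} if on every input it either returns a
maximum cut or correctly reports that the input is not $\gamma$-stable.
By \cite{MMV}, a robust algorithm for all graphs yields a corresponding
approximation of Sparsest Cut. A recent preprint \cite{OAI} shows that
every constant approximation of that problem is NP-hard. This excludes
a robust polynomial time algorithm for constant $\gamma$ unless
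$\mathrm P=\mathrm{NP}$, though it does not refute the conjecture of
\cite{BL}.

\begin{note}
The algorithm of Theorem~\ref{thm:eps} can be made robust.
\end{note}

\begin{proof}
Let $y$ be its output. Multiply the weights of the edges uncut by $y$ by
$1+\epsilon$, and apply Proposition~\ref{prop:step} once more with
$\delta=\epsilon/6$. If this finds a cut better than $y$ for the new
weights, the input is not stable. Otherwise, let $p$ and $q$ be the
original weights of the cut and uncut edges of $y$ in some $\partial A$.
The proposition gives $p-(1+\epsilon)q\ge-\delta(p+(1+\epsilon)q)$, and
hence $p\ge q$. As this holds for all $A$, the cut $y$ is maximum.
\end{proof}

\section{Conclusion and open problems}

Once a fixed odd minor is excluded, the stability needed for Max-Cut
depends neither on $n$ nor on the minor. Two questions remain. The first
is whether our two theorems can be combined: can $(1+\epsilon)$-stable
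instances be solved in polynomial time on these classes? We do not know
this even for planar graphs with one added vertex. The second is the
conjecture of Bilu and Linial for all graphs. We neither prove nor
refute it, and there even stability $o(\sqrt{\log n})$ is not known to
suffice in polynomial time.

\end{document}
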